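# Negative Dissipation and the Relaxation to Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Relaxation Theorem of Evans, Searles and Williams deduces the approach to equilibrium from ergodicity and the decay of correlations. We replace both assumptions by a condition on one function of time, the probability that the time integrated dissipation is negative. The upper limit of this probability is never below a static threshold. It equals the threshold if and only if the initial distribution, and every weaker perturbation of the same shape, relaxes to equilibrium. A sharp inequality bounds the deviation of every phase function in terms of this probability. If the probability converges and the mean dissipation is bounded, an equilibrium distribution must exist and is approached. Finally we determine all continuous functions of the dissipation whose averages can certify relaxation. The mean dissipation cannot: we construct smooth, reversible, ergodic systems in which any prescribed finite number of its moments converge exponentially, but which never relax.

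&nbsp;

Relaxation to equilibrium is easy to observe, but the conditions from which it has been derived are hard to test. The classical condition is mixing [1], and the argument based on it extends to thermostatted dynamics [2]. Mixing is a statement about all pairs of phase functions. It also implies ergodicity, which is known to fail for some Nosé-Hoover systems [3].

A second approach starts from the dissipation function, which is the subject of both the Transient Fluctuation Theorem (TFT) [4] and the Dissipation Theorem [5]. Evans, Searles and Williams [6] used it to argue that an ergodic, time reversible system relaxes from any initial distribution that is even in the momenta, provided correlations decay. They proposed that the last condition could be weakened to the convergence of one transient correlation integral, which is proportional to the mean dissipation.

Later work formalised the decay of transient correlations as T-mixing and ΩT-mixing [7,8], and these remain the criteria in use [9]. The ΩT-mixing condition is necessary and sufficient for the average of a phase function to converge. However, it asks for the convergence of a correlation integral containing that same function, so it has to be checked for each observable in turn. It is also known that sustained entropy production is tied to the absence of an invariant density [10], and that in open quantum systems mixing determines the long time statistics of energy transfer [11].

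Here we show that the statistics of the dissipation alone control the relaxation of every observable, and that one number per observation time is enough. This number is the probability of a trajectory that violates the Second Law. No ergodic hypothesis is needed. We also show that the condition on the mean dissipation proposed in [6] is insufficient, and we classify the conditions that can take its place.

Several of our tools are old. The Hilbert space inequality (4) is in essence due to Rényi and Foguel [12]. The extended phase space used later is Maharam's [13], and the division of phase space into parts with and without an invariant density is classical [14]. The overlap integral (2) appears in mixing criteria for max-stable processes [15]. The positivity condition in our classification is a version of Fuglede's description of homogeneous negative definite kernels [16]. To our knowledge the relaxation criteria and the classification obtained from these tools are new.

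Let $\Gamma(t)=\Phi^t\Gamma$ be a smooth flow, defined for all times, on a phase space with volume element $d\Gamma$. For a phase function $B$ we write $B(t)=B(\Gamma(t))$. Let $\Lambda$ be the divergence of the phase space velocity, and put $J_t=\exp\int_0^t\Lambda(s)\,ds$. An initial probability density $f_0>0$ evolves according to $f_t(\Gamma(t))=f_0(\Gamma)/J_t(\Gamma)$. Averages and probabilities over $f_0$ are written $\langle\cdot\rangle_0$ and $p(\cdot)$. The time integral of the dissipation function $\Omega$ is

$$\Sigma_t=\int_0^t\Omega(s)\,ds=\ln\frac{f_0(\Gamma)}{f_0(\Gamma(t))}-\ln J_t=\ln\frac{f_t(\Gamma(t))}{f_0(\Gamma(t))}. \tag{1}$$

Our central quantity is

$$C(t)\equiv\big\langle\min(1,e^{-\Sigma_t})\big\rangle_0=\int\min(f_0,f_t)\,d\Gamma , \tag{2}$$

where the second form follows on changing variables to $\Gamma(t)$. If the dynamics is time reversible and $f_0$ is even in the momenta, the TFT states that the distribution $P_t$ of $\Sigma_t$ obeys $P_t(-dA)=e^{-A}P_t(dA)$ [4]. The trajectories with $\Sigma_t>0$ then contribute $p(\Sigma_t<0)$ to (2), so that

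$$C(t)=2\,p(\Sigma_t<0)+p(\Sigma_t=0). \tag{3}$$

Thus $C/2$ is the probability of negative dissipation, with ties counted as one half. Theorems 1–3 below use only (2), so they require neither reversibility nor evenness.

We say that $f_0$ *relaxes* to a stationary probability density $f_{eq}$ if $\langle B(t)\rangle_0\to\langle B\rangle_{eq}$ as $t\to\infty$ for every bounded measurable $B$.

One elementary fact will be used repeatedly. Let $v_t$ be a family of vectors in a real Hilbert space with $(v_t,v_s)=R(t-s)$. Then, for every vector $x$,

$$\limsup_{t\to\infty}\,(v_t,x)^2\le\|x\|^2\limsup_{t\to\infty}R(t). \tag{4}$$

To see this, choose $t_n\to\infty$ along which the left side is attained and $v_{t_n}$ converges weakly to some $w$. Then

$$\|w\|^2=\lim_m\lim_n\,(v_{t_n},v_{t_m})=\lim_m\lim_nR(t_n-t_m)\le\limsup_{t\to\infty} R(t),$$

and the Schwarz inequality gives (4). In particular $\limsup R\ge0$, and if $\limsup R=0$ then $v_t\to0$ weakly.

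Suppose first that the flow preserves a known probability distribution $d\mu=f_{eq}\,d\Gamma$, with $f_{eq}>0$. The main example is the system of [6], in which some wall particles are coupled to a Nosé-Hoover thermostat and $f_{eq}$ is the extended canonical distribution. Write

$$f_0=\rho f_{eq},\qquad \rho=e^{-g}, \tag{5}$$

with the normalisation absorbed into $g$. The weaker perturbations of the same shape are $f^{(\gamma)}\propto e^{-\gamma g}f_{eq}$ with $0<\gamma<1$. They are normalisable because $\rho^\gamma\le1+\rho$. Equations (1) and (2) become

$$\Sigma_t=g(t)-g(0),\qquad C(t)=\int\min(\rho(0),\rho(t))\,d\mu .$$

We define the threshold

$$C_*=\iint\min(\rho(\Gamma),\rho(\Gamma'))\,d\mu(\Gamma)\,d\mu(\Gamma'). \tag{6}$$

This is a static equilibrium average and does not involve the dynamics.

The key step is to resolve $\rho$ into its level sets. For $u>0$ let $m(u)=\mu(\rho>u)$, and define

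$$v_t(\Gamma,u)=\mathbf 1[\rho(\Gamma(-t))>u]-m(u) \tag{7}$$

as a vector of $L^2(d\mu\,du)$. Since $\min(a,b)=\int_0^\infty\mathbf 1[a>u]\,\mathbf 1[b>u]\,du$, we have $C_*=\int m^2du$ and

$$(v_t,v_s)=C(t-s)-C_* . \tag{8}$$

So $C-C_*$ is an autocorrelation function, however large the perturbation. By (4), $\limsup C\ge C_*$.

For $0\le a<b<\infty$ put $\rho_{ab}=\min(\rho,b)-\min(\rho,a)$, which equals $\int_a^b\mathbf 1[\rho>u]\,du$. With $\tilde B=B-\langle B\rangle_{eq}$,

$$\big(v_t,\ \tilde B\,\mathbf 1[a<u<b]\big)=\int\rho_{ab}\,\tilde B(t)\,d\mu . \tag{9}$$

Let $\mathcal R$ be the set of $r\in L^1(\mu)$ such that $\int r\tilde B(t)\,d\mu\to0$ for every bounded $B$. It is a closed linear subspace and contains the constants. A distribution $rf_{eq}$ relaxes exactly when $r\in\mathcal R$.

Assume that $\limsup C=C_*$. Then $v_t\to0$ weakly, and (9) shows that every $\rho_{ab}$ lies in $\mathcal R$. Linear combinations of the $\rho_{ab}$ include all compactly supported, continuous, piecewise linear functions of $\rho$. These are dense among the integrable functions of $\rho$. Hence $\mathcal R$ contains every integrable function of $g$. In particular $f_0$ and all the $f^{(\gamma)}$ relax.

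Conversely, assume that $f^{(\gamma)}$ relaxes for all $\gamma$ in some open subinterval of $(0,1)$. Suppose a bounded function $\kappa(g)$ annihilates these densities, so that $\int\kappa(g)e^{-\gamma g}d\mu=0$ on that interval. The integral is analytic in the strip $0<\operatorname{Re}\gamma<1$, so it vanishes throughout the strip. Uniqueness of Fourier transforms gives $\kappa(g)=0$ almost everywhere. By the Hahn-Banach theorem, $\mathcal R$ again contains every integrable function of $g$.

Applying this to the real and imaginary parts of $\rho e^{-isg}$ gives

$$\langle e^{is\Sigma_t}\rangle_0=\int\rho\,e^{-isg(0)}e^{isg(t)}\,d\mu\ \longrightarrow\ \langle e^{-isg}\rangle_0\,\langle e^{isg}\rangle_{eq}. \tag{10}$$

Thus $\Sigma_t$ converges in distribution to $g(\Gamma')-g(\Gamma)$, where $\Gamma$ and $\Gamma'$ are drawn independently from $f_0$ and $f_{eq}$. Averaging the bounded continuous function $\min(1,e^{-x})$ over this limit gives (6). Hence $C(t)\to C_*$, which closes the chain of implications.

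If the flow is ergodic, the mean ergodic theorem shows that the time average of (8) is zero. In that case the only limit that $C$ can have is $C_*$. We have proved the following.

**Theorem 1.** *For any flow that preserves $f_{eq}$ and any initial distribution (5), $\limsup_{t\to\infty}C(t)\ge C_*$. The following statements are equivalent:*

*(a) $\limsup_{t\to\infty}C(t)=C_*$;*

*(b) $C(t)\to C_*$;*

*(c) $f^{(\gamma)}$ relaxes to $f_{eq}$ for all $\gamma$ in some open subinterval of $(0,1)$;*

*(d) every distribution whose ratio to $f_{eq}$ is a function of $g$, including $f_0$, relaxes to $f_{eq}$;*

*(e) $\Sigma_t$ converges in distribution to the difference of independent variables described after (10).*

*For an ergodic flow, these statements hold if and only if $C(t)$ has a limit.*

By the Dissipation Theorem, the single condition (a) therefore implies ΩT-mixing for all bounded observables at once.

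The same construction gives estimates at finite times. Suppose $a\le\rho\le b$, and put $D=b-a$. Then $\rho=a+\rho_{ab}$, so the right side of (9) is the deviation

$$\delta B(t)=\langle B(t)\rangle_0-\langle B\rangle_{eq}.$$

The second vector in (9) has squared norm $D\sigma_B^2$, where $\sigma_B^2$ is the equilibrium variance of $B$. Integrating (9) against a finite signed measure $w$ on the time axis, and using the Schwarz inequality and (8), gives

$$\left(\int\delta B(t)\,dw(t)\right)^2\le D\sigma_B^2\iint[C(t-t')-C_*]\,dw(t)\,dw(t'). \tag{11}$$

If $\rho$ takes only the values $a$ and $b$, and $B=\int\rho(-t)\,dw(t)$, the two vectors in the Schwarz inequality are proportional. Equality then holds in (11).

Now take $dw=\delta B(t)\,dt$ on a window $[s,s+T]$, and bound $|\delta B(t)\delta B(t')|$ by $\frac12[\delta B(t)^2+\delta B(t')^2]$. This yields

$$\int_s^{s+T}\delta B(t)^2\,dt\le2D\sigma_B^2\int_0^T|C(t)-C_*|\,dt . \tag{12}$$

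Applying (4) directly to (9) gives

$$\limsup_{t\to\infty}\delta B(t)^2\le D\sigma_B^2\Big[\limsup_{t\to\infty}C(t)-C_*\Big]. \tag{13}$$

**Theorem 2.** *If $f_0/f_{eq}$ takes values in an interval of length $D$, then (11)–(13) hold for every phase function of finite equilibrium variance. The constant in (11) is optimal.*

Inequality (12) uses the dissipation only up to time $T$, yet it controls every observable in every later window of that length. If $\tau=\int_0^\infty|C-C_*|\,dt$ is finite, then the total time during which $|\delta B|>\epsilon\sigma_B$ is at most $2D\tau/\epsilon^2$, whatever $B$ is. There can be no pointwise decay rate that is uniform in $B$, since $B=\rho(-t)$ has the same variance and the same deviation at time $t$ for every $t$.

For unbounded $\rho$ and bounded $B$, the same estimates hold with $D=b$ for the quantity $\int\min(\rho,b)\tilde B(t)\,d\mu$. At all times this differs from $\delta B(t)$ by at most $2\sup|B|\int(\rho-b)_+\,d\mu$.

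We next drop the assumption that an equilibrium distribution exists. The flow may now be driven and may contract phase space. Following Maharam [13], add a coordinate $u>0$ that evolves as $u(t)=u/J_t(\Gamma)$. The extended flow preserves $d\Gamma\,du$, and it carries the region under the graph of $f_0$ to the region under the graph of $f_t$. The indicators $\chi_t=\mathbf 1[u<f_t(\Gamma)]$ are therefore an orbit of a unitary group on $L^2(d\Gamma\,du)$, with

$$(\chi_t,\chi_s)=C(t-s). \tag{14}$$

By the mean ergodic theorem, the time average of $\chi_t$ converges in norm to an invariant function $h\ge0$. The time average of $C$ is $\|h\|^2$, and $(\chi_t-h,\chi_s-h)=C(t-s)-\|h\|^2$. If $C(t)$ has a limit, that limit is $\|h\|^2$, and (4) shows that $\chi_t\to h$ weakly.

Define $f_\infty(\Gamma)=\int_0^\infty h(\Gamma,u)\,du$. Fatou's lemma gives $\int f_\infty d\Gamma\le1$. The invariance of $h$ gives $f_\infty(\Gamma(t))=f_\infty(\Gamma)/J_t$, so $f_\infty$ is stationary and dissipationless. The set $Y$ on which $f_\infty>0$ is invariant, up to sets of zero volume.

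For $K>0$, the region $E_K=\{u<Kf_\infty\}$ is invariant and has finite volume. For bounded $B$, weak convergence gives

$$\int B\min(f_t,Kf_\infty)\,d\Gamma=(\chi_t,B\mathbf 1_{E_K})\ \longrightarrow\ \iint_{E_K}Bh\,d\Gamma\,du . \tag{15}$$

The probability in $Y$ omitted from the left side is

$$\int_Y(f_t-Kf_\infty)_+\,d\Gamma=\int_Y(f_0-Kf_\infty)_+\,d\Gamma .$$

It is independent of $t$ and tends to zero as $K\to\infty$. Letting $K\to\infty$ in (15), we obtain

$$\int_YBf_t\,d\Gamma\ \longrightarrow\ \int Bf_\infty\,d\Gamma . \tag{16}$$

Outside $Y$ we have $h=0$. Using (1), for every $K$,

$$p(\Gamma\notin Y,\ \Sigma_t\le\ln K)\le\int_{Y^c}\min(f_t,Kf_0)\,d\Gamma=\big(\chi_t,\ \mathbf 1_{Y^c}\mathbf 1[u<Kf_0]\big)\longrightarrow0 . \tag{17}$$

The negative part of $\Sigma_t$ has average at most $\langle e^{-\Sigma_t}\rangle_0=1$. So if $Y^c$ has positive volume, (17) forces $\langle\Sigma_t\rangle_0\to+\infty$. This gives our third result.

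**Theorem 3.** *For any flow and any $f_0>0$, suppose that $C(t)$ has a limit. Then phase space splits into invariant parts $Y$ and $Y^c$. On $Y$ the ensemble approaches a stationary density in the sense of (16). On $Y^c$ the dissipation $\Sigma_t$ tends to $+\infty$ in probability. The limit of $C$ is positive exactly when $Y$ has positive volume. If the mean dissipation does not tend to $+\infty$, then $Y^c$ has zero volume, $f_\infty$ is a probability density, and $f_0$ relaxes to $f_\infty$.*

Thus the condition on the mean dissipation proposed in [6] does imply relaxation, even without ergodicity, once the convergence of $C$ is added. We now ask whether it is enough on its own, and more generally which other averages could replace $C$.

For this purpose we work under the hypotheses of [6]. The flow is ergodic and time reversible, $\mu$ is an invariant probability distribution that is even under time reversal, and $f_0=Z^{-1}e^{-g}f_{eq}$ with $g$ bounded and even. Call a continuous real function $\varphi$ *decisive* if, in every such system, the convergence of

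$$S(t)=\langle\varphi(\Sigma_t)\rangle_0$$

implies that $f_0$ relaxes to $f_{eq}$.

The map that sends $\Gamma$ to the time reversal of $\Gamma(t)$ preserves $\mu$ and exchanges $g(0)$ with $g(t)$. Therefore

$$ZS(t)=\int k(g(0),g(t))\,d\mu,\qquad k(a,b)=e^{-(a+b)/2}\,\psi(b-a), \tag{18}$$

where $\psi(x)=\frac12[e^{x/2}\varphi(x)+e^{-x/2}\varphi(-x)]$. For compactly supported signed measures of total mass zero on the real line, define

$$Q(\eta,\eta')=\iint k(a,b)\,d\eta(a)\,d\eta'(b),\qquad Q(\eta)=Q(\eta,\eta),\qquad \ell(\eta)=\int e^{-a}\,d\eta(a). \tag{19}$$

We call such a measure a *test measure* if it has a smooth density. We shall show that $\varphi$ is decisive exactly when $Q(\eta)\ne0$ for every nonzero test measure.

First we put this condition in an explicit form. The density of a test measure can be written uniquely as $(e^{a/2}\xi)'=e^{a/2}(\xi'+\xi/2)$, with $\xi$ real, smooth and compactly supported. Integration by parts gives

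$$Q(\eta)=\iint W(b-a)\,\xi(a)\xi(b)\,da\,db,\qquad W=\tfrac14\psi-\psi'',\qquad \ell(\eta)=\int e^{-a/2}\xi\,da, \tag{20}$$

where $W$ is understood as a distribution. By the Bochner-Schwartz theorem [17], this quadratic form is nonnegative if and only if $W(x)=\int e^{isx}d\nu(s)$ for a positive tempered measure $\nu$. In that case

$$Q(\eta)=\int|\hat\xi(s)|^2\,d\nu(s), \tag{21}$$

so $Q(\eta)=0$ precisely when the Fourier transform $\hat\xi$ vanishes on the support of $\nu$.

Suppose that $Q$ vanishes on no nonzero test measure. By continuity it has one sign, and we may take this to be positive by changing the sign of $\varphi$. Smoothing shows that $Q\ge0$ on all compactly supported measures of mass zero.

The form is in fact strictly positive on these measures. Translation by $c$ multiplies $Q(\eta)$ by $e^{-c}$. So if $Q(\eta)=0$, the Schwarz inequality makes $Q$ vanish on all pairs of translates of $\eta$, and hence on every smoothing of $\eta$. All the smoothings are then zero, and so is $\eta$.

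Let $I$ be a compact interval containing the values of $g$, and let $\lambda$ be the distribution of $g$ under $\mu$. Complete the mass zero measures on $I$ to a Hilbert space $\mathcal K$ with inner product $Q$. The map $a\mapsto\delta_a-\lambda$ is continuous into $\mathcal K$. The vectors $v_t(\Gamma)=\delta_{g(-t)}-\lambda$ of $L^2(\mu;\mathcal K)$ have mean zero, and by (18)

$$(v_t,v_0)=ZS(t)-\iint k\,d\lambda\,d\lambda .$$

By ergodicity this has time average zero. If $S$ converges, (4) therefore gives $v_t\to0$ weakly. Pairing $v_t$ with $B(\Gamma)\eta$ shows that $r_\eta(g)\in\mathcal R$, where $r_\eta(a)=Q(\delta_a-\lambda,\eta)$.

The functions $r_\eta$ and the constants span a dense subspace of the continuous functions on $I$. Indeed, a measure $\eta$ that annihilates all of them has mass zero and satisfies $Q(\eta)=\int r_\eta\,d\eta=0$, so it vanishes. Hence $e^{-g}\in\mathcal R$, and $\varphi$ is decisive.

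For the converse, suppose that $Q$ vanishes on some nonzero test measure. We claim that there is a test measure with

$$Q(\eta)=0,\qquad\ell(\eta)\ne0 . \tag{22}$$

If $Q$ takes both signs, choose $\eta_\pm$ with $Q(\eta_+)>0>Q(\eta_-)$. After a small change we may assume $\ell(\eta_+)\ne0$. The quadratic $Q(\eta_++x\eta_-)$ has two distinct real roots $x$, and $\ell(\eta_++x\eta_-)$ vanishes at no more than one of them.

If $Q$ has one sign, use (21), and let $\xi\neq0$ correspond to a null measure. If $\ell=0$, then

$$\xi_1(a)=e^{a/2}\int_{-\infty}^ae^{-x/2}\xi(x)\,dx$$

is smooth and compactly supported, and

$$\int e^{-za}\xi\,da=(z-\tfrac12)\int e^{-za}\xi_1\,da .$$

So $\hat\xi_1$ has the same real zeros as $\hat\xi$, while the zero of the Laplace transform at $z=\frac12$ has lost one order. This transform is entire and not identically zero, so finitely many such steps produce (22).

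It remains to build a system from a given test measure $\eta$. Take a harmonic oscillator on one energy shell, with $q=\cos\theta$, $p=-\sin\theta$ and $\theta(t)=\theta+t$. Take also an independent free particle, with phase point $y$, moving at unit speed on a closed surface of curvature $-1$. Let $\mu$ be the product of the uniform distributions.

The motion of the particle is exponentially mixing: covariances of smooth functions are $O(e^{-ct})$ for some $c>0$, with constants controlled by finitely many derivatives [18]. The combined flow is smooth and time reversible. It is ergodic, being the product of an ergodic flow and a mixing flow.

Let $z(y)$ be a smooth nonconstant function of the position of the particle, and now let $\lambda$ denote its distribution. By Sard's theorem the range of $z$ contains a compact interval of regular values, on which $\lambda$ has a smooth positive density. After an affine change of $z$, the support of $\eta$ lies in the interior of this interval. For small $\varepsilon>0$,

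$$\lambda_\theta=\lambda+\varepsilon\cos\theta\;\eta$$

is a probability distribution with a positive density on the interval. Let $F$ and $F_\theta$ be the distribution functions of $\lambda$ and $\lambda_\theta$. Define $T_\theta=F_\theta^{-1}\circ F$ on the interval, and let $T_\theta$ be the identity elsewhere. Then

$$g(\theta,y)=T_\theta(z(y)) \tag{23}$$

is smooth and even in the momenta. At fixed $\theta$ it has the distribution $\lambda_\theta$.

Apply mixing in $y$ at fixed $\theta$, and then average over $\theta$. This gives

$$\int G(g(0),g(t))\,d\mu=\iint G\,d\lambda\,d\lambda+\frac{\varepsilon^2}{2}\cos t\iint G\,d\eta\,d\eta+o(1). \tag{24}$$

When $G(a,b)$ is a finite sum of products of smooth functions of $a$ and of $b$, the error is $O(e^{-ct})$. By uniform approximation, (24) then holds for every continuous $G$. On the other hand, for the initial distribution $Z_\gamma^{-1}e^{-\gamma g}f_{eq}$, direct integration gives

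$$\langle q(t)\rangle_0=\frac{\varepsilon\cos t}{2Z_\gamma}\int e^{-\gamma a}\,d\eta(a). \tag{25}$$

Choose $\eta$ as in (22), with $\gamma=1$ and $G=k$. Then $S(t)$ converges by (24), while $\langle q(t)\rangle_0$ oscillates forever by (25). So $\varphi$ is not decisive, and the classification is complete.

**Theorem 4.** *A continuous function $\varphi$ is decisive if and only if both of the following hold:*

*(i) one of the distributions $\pm W$ in (20) is the Fourier transform of a positive tempered measure $\nu$;*

*(ii) no nonzero smooth function of compact support has a Fourier transform that vanishes on the support of $\nu$.*

Condition (ii) holds whenever the support of $\nu$ has a finite accumulation point. For $\varphi=\min(1,e^{-x})$ we find $\psi=e^{-|x|/2}$ and $W=\delta$. The probability of negative dissipation is therefore the statistic whose measure $\nu$ is flat. The Fermi function $1/(1+e^x)$ is also decisive, since $\psi=1/[2\cosh(x/2)]$ has a strictly positive Fourier transform.

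For smooth $\varphi$, $W$ is the even part of $-e^{x/2}(\varphi''+\varphi')$. A continuous positive definite function is bounded, so no polynomial is decisive. For $\varphi=e^{-\alpha x}$ we obtain $W=\alpha(1-\alpha)\cosh[(\frac12-\alpha)x]$. This is either unbounded or constant, so no exponential average is decisive either.

The construction also defeats any finite set of moments simultaneously. Given $n\ge1$, let $\eta$ have density $\zeta^{(n+1)}$, where $\zeta\ge0$ is a nonzero smooth function of compact support. This $\eta$ annihilates all polynomials of degree at most $n$. For the initial distribution $Z_\gamma^{-1}e^{-\gamma g}f_{eq}$, the moment $\langle\Sigma_t^j\rangle_0$ is a multiple of (24) with $G=e^{-\gamma a}(b-a)^j$. The oscillating term vanishes for $j\le n$. However, the integral in (25) equals $\gamma^{n+1}\int e^{-\gamma a}\zeta\,da$, which is positive for every $\gamma>0$.

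In this example the average of $g$ over $y$ is independent of $\theta$, and $\int\dot g\,e^{-\gamma g}d\mu=0$ by invariance of $\mu$. Exponential mixing therefore gives $\langle\dot g(0)g(t)\rangle_0=O(e^{-ct})$. This is the correlation function in Eq. (16) of [6].

**Corollary.** *For every $n$ there is a smooth, ergodic, time reversible flow and a smooth even $g$ such that, for every $\gamma>0$, the function $\langle\dot g(0)g(t)\rangle_0$ decays exponentially and the first $n$ moments of $\Sigma_t$ converge exponentially, but the distribution does not relax.*

The example is not a Nosé-Hoover system, and it does not contradict versions of the Relaxation Theorem that assume the decay of all correlations. It shows that reversibility, ergodicity, evenness and the convergence of the mean dissipation do not by themselves imply relaxation.

The same system shows why a family of distributions must appear in Theorem 1. Take $\eta\ne0$ with $\ell(\eta)=0$. The average of $e^{-g}$ over $y$ is then independent of $\theta$, so $f_0$ relaxes by mixing in $y$. Yet $C$ oscillates by (24), because its form $Q(\eta)=\int\xi^2da$ is positive.

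To summarise, for reversible dynamics and even initial distributions:

- the probability of negative dissipation tends to the static value $C_*/2$ if and only if the whole family $f^{(\gamma)}$, $0<\gamma\le1$, relaxes to the given equilibrium distribution, whether or not the system is ergodic;
- its distance from that value bounds the deviation of every observable, through (11)–(13);
- if it converges and the mean dissipation is bounded, an equilibrium distribution exists and is approached;
- the averages that can replace it are exactly those of Theorem 4, and no finite set of moments will do.

One point remains. It was stressed in [6] that relaxation need not be monotonic, and $C(t)$ may indeed oscillate. There is nevertheless an associated monotone quantity. By (14), $C$ is continuous and positive definite, so $C(t)=\int\cos(\omega t)\,d\varsigma(\omega)$ for some probability measure $\varsigma$. Hence

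$$\frac1T\int_0^\infty e^{-t/T}C(t)\,dt=\int\frac{d\varsigma(\omega)}{1+\omega^2T^2}. \tag{26}$$

The right side decreases strictly with $T$ unless $C\equiv1$, that is, unless $f_0$ is stationary. So when the observation time is exponentially distributed, the probability of negative dissipation falls monotonically as the mean observation time grows. This holds for every reversible flow and every even initial distribution that is not stationary.

These results are criteria, and they do not establish that any particular many-body system satisfies them. In addition, the constant $D$ typically grows exponentially with the number of perturbed particles, so Theorem 2 is most useful for small systems and local perturbations. These are also the situations in which trajectories with negative dissipation can be counted in the laboratory [19]. Without any assumption of ergodicity or decay of correlations, that count controls the relaxation of all other observables.
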